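# A descent proof of the Comes–Ostrik theorem on $\underline{\mathrm{Rep}}^{ab}(S_d)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the universal property of $\underline{\mathrm{Rep}}^{ab}(S_d)$, conjectured by Deligne and proved by Comes and Ostrik. We show that an étale algebra of dimension $d$ in a pre-Tannakian category is locally isomorphic to one of two models. Twisting by the torsor of isomorphisms then gives the theorem. The proof uses no construction of an abelian envelope, no classification of blocks or tensor ideals, and no Tannakian reconstruction theorem.

## 1. Introduction

### 1.1. The theorem

Let $k$ be any field of characteristic zero. Tensor categories and tensor functors are $k$-linear and symmetric. A tensor category is *pre-Tannakian* if it is essentially small, abelian and rigid, its objects have finite length, its Hom spaces are finite-dimensional, and $\mathrm{End}(\mathbf 1)=k$.

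An *étale algebra* in a tensor category is a dualizable commutative associative unital algebra whose trace form is nondegenerate. Deligne's category $\underline{\mathrm{Rep}}(S_t)$ is the universal Karoubian tensor category with an étale algebra $X$ of dimension $t\in k$.

Let $A$ be an étale algebra of dimension $d\in\mathbb Z_{\ge0}$ in a pre-Tannakian category $\mathcal T$. Let $G_A$ be its automorphism group scheme, denoted $S_{\mathbf I}$ with $\mathbf I=\operatorname{Spec}A$ in [D07, CO14]. The fundamental group $\pi$ of $\mathcal T$ acts on every object of $\mathcal T$, and its action on $A$ gives a homomorphism $\varepsilon\colon\pi\to G_A$.

Let $\mathrm{Rep}_{\mathcal T}(G_A,\varepsilon)$ be the category of representations of $G_A$ in $\mathcal T$ whose restriction along $\varepsilon$ is the canonical action of $\pi$. It contains the algebra $A$, so there is a tensor functor
$$F_A\colon \underline{\mathrm{Rep}}(S_d)\longrightarrow \mathrm{Rep}_{\mathcal T}(G_A,\varepsilon),\qquad X\mapsto A .$$

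There are two basic examples $(\mathcal S,B)$ of such a pair $(\mathcal T,A)$. We call them the *models*.

* **(a)** $\mathcal S=\mathrm{Vec}$ and $B=k^d$. Here $\pi$ is trivial, $\mathrm{Rep}_{\mathcal S}(G_B,\varepsilon)=\mathrm{Rep}(S_d)$, and $F_B$ is the usual functor $\underline{\mathrm{Rep}}(S_d)\to\mathrm{Rep}(S_d)$.
* **(b)** $\mathcal S=\underline{\mathrm{Rep}}(S_{-1})$ and $B=\mathbf 1^{d+1}\times X$. Here $\mathrm{Rep}_{\mathcal S}(G_B,\varepsilon)$ is, by definition, $\underline{\mathrm{Rep}}^{ab}(S_d)$. The functor $F_B$ is Deligne's fully faithful embedding [D07, Proposition 8.19]. We will not use its full faithfulness.

**Theorem** ([CO14, Theorem 1.2], conjectured in [D07, 8.21]). *Let $A$ be an étale algebra of dimension $d\in\mathbb Z_{\geq 0}$ in a pre-Tannakian category $\mathcal T$. Then $\mathrm{Rep}_{\mathcal T}(G_A,\varepsilon)$, together with the functor $F_A$, is tensor equivalent to one of the following:*

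*(a) $\mathrm{Rep}(S_d)$, together with the functor $\underline{\mathrm{Rep}}(S_d)\to\mathrm{Rep}(S_d)$;*

*(b) $\underline{\mathrm{Rep}}^{ab}(S_d)$, together with the embedding $\underline{\mathrm{Rep}}(S_d)\to\underline{\mathrm{Rep}}^{ab}(S_d)$.*

The forgetful functor to $\mathcal T$ is exact. So every tensor functor $\underline{\mathrm{Rep}}(S_d)\to\mathcal T$ factors through an exact tensor functor from $\mathrm{Rep}(S_d)$ or from $\underline{\mathrm{Rep}}^{ab}(S_d)$.

### 1.2. Earlier proofs

Comes and Ostrik [CO14] classify the tensor ideals of $\underline{\mathrm{Rep}}(S_d)$ and construct an abelian envelope as the heart of a $t$-structure on its homotopy category. They verify the axioms using the description of blocks in [CO11] and a comparison with quantum $SL(2)$ at a root of unity. They then compute the fundamental group of the envelope and apply Deligne's reconstruction theorem [D90, Théorème 8.17].

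The construction of the envelope has since been simplified and generalized.

* Coulembier [C21] constructs it inside a category of sheaves.
* Benson, Etingof and Ostrik [BEO] construct it from an ideal of splitting objects.
* Harman and Snowden [HS] construct it from modules over a completed group algebra.
* Flake, Laugwitz and Posur [FLP] simplify the construction of [BEO] and verify the existence criteria of [CEOP] combinatorially.

The route through splitting objects is the simplest I know of. To reach the Theorem by it, one proves a general existence theorem for envelopes, checks its hypotheses, and treats the non-faithful functors. One then identifies the envelope with $\mathrm{Rep}_{\mathcal T}(G_A,\varepsilon)$ by Tannakian reconstruction.

### 1.3. What is new

The contribution of this paper is a proof that compares $(\mathcal T,A)$ directly with a model $(\mathcal S,B)$, inside the category $\mathcal U=\mathcal T\boxtimes\mathcal S$. It has three steps.

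1. For one of the two models, $A$ and $B$ become isomorphic over a nonzero commutative ring in $\operatorname{Ind}\mathcal U$ (§3).
2. Algebras that become isomorphic over a nonzero ring have equivalent categories $\mathrm{Rep}(G,\varepsilon)$ (§4).
3. Enlarging $\mathcal T$ or $\mathcal S$ to $\mathcal U$ does not change $\mathrm{Rep}(G,\varepsilon)$ (§5).

All three are proved in full. The only facts quoted about Deligne's categories are their universal property and the semisimplicity of $\underline{\mathrm{Rep}}(S_{-1})$. Both are already needed to state the Theorem. The other results of [CO14], such as the classification of tensor ideals, are neither used nor reproved.

Several ideas are borrowed. Removing $d+1$ points to reach dimension $-1$ is the idea of Deligne's lemma in [CO14, §3.4]. Splitting off copies of $\mathbf 1$ after extending scalars follows [D90, §7]. The ring in Lemma 2 is the standard coend of [D90, §§6, 8]. Twisting by a torsor is classical [G].

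## 2. Conventions and standard facts

### 2.1. Deligne's categories

**(F1)** [D07, Proposition 8.3]. For a Karoubian tensor category $\mathcal K$, evaluation at $X$ is an equivalence from the category of tensor functors $\underline{\mathrm{Rep}}(S_t)\to\mathcal K$ to the groupoid of étale algebras of dimension $t$ in $\mathcal K$.

**(F2)** [D07, Théorème 2.18]. The category $\underline{\mathrm{Rep}}(S_{-1})$ is semisimple abelian.

Each simple object $L$ of $\underline{\mathrm{Rep}}(S_{-1})$ has $\mathrm{End}(L)=k$. Indeed, take $n$ minimal such that $L$ occurs in $X^{\otimes n}$. A partition in $\mathrm{End}(X^{\otimes n})$ that is not a permutation factors through a smaller power of $X$, so it kills the $L$-isotypic part. Hence a matrix algebra over $\mathrm{End}(L)$ is a quotient of the split semisimple algebra $kS_n$.

### 2.2. Rings and descent

Let $\mathcal C$ be pre-Tannakian. We use the following basic properties; see [D89, §4] and [D90, §§2, 7]. The object $\mathbf 1$ is simple. The category $\operatorname{Ind}\mathcal C$ is the category of left exact $k$-linear functors from $\mathcal C^{\mathrm{op}}$ to vector spaces. It is a Grothendieck abelian category, and its tensor product is exact and preserves colimits. Each ind-object is the union of its subobjects lying in $\mathcal C$.

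A *ring* is a commutative associative unital algebra $R$ in $\operatorname{Ind}\mathcal C$. Its modules form a Karoubian tensor category $\mathrm{Mod}_R$. We write $M_R=R\otimes M$.

If $R\neq0$, then $\mathbf 1\to R$ is injective, so $M\mapsto M_R$ is exact and faithful. The Barr–Beck theorem (see [D90, §4]) therefore gives faithfully flat descent in its usual form.

**(F3)** If $R\ne0$, then $M\mapsto M_R$ is an equivalence from $\operatorname{Ind}\mathcal C$ to the category of $R$-modules with a descent datum. In particular, $M\to M_R\rightrightarrows M_{R\otimes R}$ is an equalizer.

Here a descent datum is an isomorphism between the two base changes to $R\otimes R$ that satisfies the cocycle condition over $R^{\otimes3}$.

### 2.3. Group schemes

Let $A,B$ be algebras in $\mathcal C$. The functor sending a ring $R$ to the set of $R$-algebra isomorphisms $A_R\to B_R$ is represented by a ring $O(A,B)$. This ring is the quotient of $\mathrm{Sym}\bigl((A\otimes B^*)\oplus(B\otimes A^*)\bigr)$ by the relations saying that the two universal linear maps are mutually inverse algebra homomorphisms.

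In particular, $O(A,A)$ represents $G_A$. A *representation* of $G_A$ is an object $V\in\mathcal C$ with $R$-linear actions of $G_A(R)$ on $V_R$, natural in $R$. Equivalently, it is an object with a coaction $V\to O(A,A)\otimes V$.

The group $\pi(R)$ consists of the tensor automorphisms $\gamma=(\gamma_M)$ of the functor $\mathcal C\to\mathrm{Mod}_R$, $M\mapsto M_R$. These extend to ind-objects by taking colimits. Deligne constructs $\pi$ as follows [D90, §8].

**(F4)** The functor $\pi$ is represented by the coend $O(\pi)=\int^{M\in\mathcal C}M\otimes M^*$. Thus, if $c_M\colon M\to O(\pi)\otimes M$ are the canonical coactions and $N$ is an ind-object, every natural transformation $M\to N\otimes M$ has the form $(u\otimes\mathrm{id})c_M$ for a unique morphism $u\colon O(\pi)\to N$.

The homomorphism $\varepsilon$ is $\gamma\mapsto\gamma_A$. Call a representation $(V,\rho)$ of $G_A$ *compatible* if $\rho(\gamma_A)=\gamma_V$ for all $R$ and all $\gamma\in\pi(R)$. The compatible representations form $\mathrm{Rep}_{\mathcal C}(G_A,\varepsilon)$.

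### 2.4. The category $\mathcal T\boxtimes\mathcal S$

Let $\mathcal S$ be $\mathrm{Vec}$ or $\underline{\mathrm{Rep}}(S_{-1})$. The objects of $\mathcal U=\mathcal T\boxtimes\mathcal S$ are finite direct sums of symbols $M\boxtimes Y$, with $M\in\mathcal T$ and $Y\in\mathcal S$. Morphisms are given by
$$\mathrm{Hom}(M\boxtimes Y,M'\boxtimes Y')=\mathrm{Hom}(M,M')\otimes_k\mathrm{Hom}(Y,Y'),$$
and tensor products and duals are taken factorwise.

By §2.1, as a linear category $\mathcal U$ is a direct sum of copies of $\mathcal T$, one for each simple object of $\mathcal S$. So $\mathcal U$ is pre-Tannakian. It contains $\mathcal T$ and $\mathcal S$ as full tensor subcategories closed under subquotients.

## 3. An étale algebra is locally one of the models

**Lemma 1.** *Let $R$ be a ring and $E$ an étale algebra of dimension $t$ in $\mathrm{Mod}_R$. Then $E\otimes_RE\cong E\times E'$ as $E$-algebras, where $E'$ is étale of dimension $t-1$ in $\mathrm{Mod}_E$.*

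*Proof.* In $\underline{\mathrm{Rep}}(S_t)$, the one-block partition $X\to X\otimes X$ is a map of $X$-bimodules and a section of the multiplication. By (F1), the multiplication $\mu\colon E\otimes_RE\to E$ also has a bimodule section. So $E\otimes_RE$ is the direct sum of two ideals, the image of this section and $E'=\ker\mu$. This gives $E\otimes_RE\cong E\times E'$.

Base change is a tensor functor, so $E\otimes_RE$ is étale of dimension $t$ over $E$. The trace form of a product is the orthogonal sum of the trace forms of the factors, and dimensions add. Hence $E'$ is étale of dimension $t-1$. ∎

**Lemma 2.** *Let $R$ be a nonzero ring. Any two étale algebras of dimension $-1$ in $\mathrm{Mod}_R$ become isomorphic over some nonzero commutative $R$-algebra $R'$.*

*Proof.* By (F1), the two algebras are $\Phi(X)$ and $\Psi(X)$ for tensor functors $\Phi,\Psi\colon\underline{\mathrm{Rep}}(S_{-1})\to\mathrm{Mod}_R$. In this proof, tensor products and duals of modules are taken over $R$. Put
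$$R'=\bigoplus_L\Phi(L)\otimes\Psi(L)^*,$$
where $L$ runs over the isomorphism classes of simple objects.

By §2.1, a natural transformation between linear functors on $\underline{\mathrm{Rep}}(S_{-1})$ is the same as an arbitrary family of morphisms indexed by the simple objects. Hence, for every $R$-module $N$,
$$\mathrm{Hom}_R(R',N)=\mathrm{Nat}(\Phi,N\otimes\Psi).$$
Let $u_Y\colon\Phi(Y)\to R'\otimes\Psi(Y)$ be the universal transformation. In the same way, $u_{Y_1}\otimes\dots\otimes u_{Y_n}$, which has coefficients in $R'^{\otimes n}$, is universal among maps $\bigotimes_i\Phi(Y_i)\to N\otimes\bigotimes_i\Psi(Y_i)$ natural in each $Y_i$.

So there is a unique product $R'\otimes R'\to R'$ carrying $u_Y\otimes u_Z$ to $u_{Y\otimes Z}$. It is associative, because both triple products carry $u_Y\otimes u_Z\otimes u_W$ to $u_{Y\otimes Z\otimes W}$. It is commutative, because $u$ is natural with respect to the symmetry $Y\otimes Z\cong Z\otimes Y$, which $\Phi$ and $\Psi$ preserve. Its unit is $u_{\mathbf 1}\colon R\to R'$. This map is the inclusion of the summand $L=\mathbf 1$, so $R'\neq0$.

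By construction, $u$ extends to a morphism $R'\otimes\Phi\to R'\otimes\Psi$ of tensor functors with values in $\mathrm{Mod}_{R'}$. A morphism of tensor functors on a rigid category is invertible [DM, Proposition 1.13]. Its value at $X$ is the required isomorphism of algebras. ∎

**Proposition 3.** *Let $A\in\mathcal T$ be étale of dimension $d\in\mathbb Z_{\ge 0}$. For one of the two models $(\mathcal S,B)$, there is a nonzero ring $R$ in $\operatorname{Ind}(\mathcal T\boxtimes\mathcal S)$ such that $A_R\cong B_R$ as $R$-algebras.*

*Proof.* Put $R_0=\mathbf 1$ and $E_0=A$. Inductively, put $R_{n+1}=E_n$, and define $E_{n+1}$ by the decomposition $E_n\otimes_{R_n}E_n\cong E_n\times E_{n+1}$ of Lemma 1. Then $E_n$ is étale of dimension $d-n$ over $R_n$, and
$$A_{R_n}\cong (R_n)^n\times E_n. \tag{1}$$
If $n<d$ and $R_n\ne0$, then $E_n$ has nonzero dimension, so $R_{n+1}\neq0$. Hence $R_d\ne0$.

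Suppose $R_{d+1}=0$, that is, $E_d=0$. Then (1) reads $A_{R_d}\cong(R_d)^d$. This is the claim for model (a).

Suppose $R_{d+1}\neq0$, and work in $\mathcal T\boxtimes\underline{\mathrm{Rep}}(S_{-1})$. Both $E_{d+1}$ and $X_{R_{d+1}}$ are étale of dimension $-1$ over $R_{d+1}$. By Lemma 2, they become isomorphic over a nonzero $R_{d+1}$-algebra $R$. Then (1) gives $A_R\cong R^{d+1}\times X_R$. This is the claim for model (b). ∎

## 4. Twisting

**Proposition 4.** *Let $A,B$ be algebras in a pre-Tannakian category $\mathcal U$ that become isomorphic over some nonzero ring. Then there is a tensor equivalence*
$$\mathrm{Rep}_{\mathcal U}(G_A,\varepsilon)\simeq\mathrm{Rep}_{\mathcal U}(G_B,\varepsilon)$$
*taking the algebra $A$ to the algebra $B$.*

*Proof.* Let $P(R)$ be the set of $R$-algebra isomorphisms $A_R\to B_R$. The representing ring $O=O(A,B)$ maps to a nonzero ring, so $O\neq0$. Thus, for every ring $R$, the functor $P$ has a point over the faithfully flat extension $R\otimes O$. Applying the equalizer in (F3) to this point gives the following two rules.

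* To check an equality of $R$-linear maps, we may assume that there is a point $p\in P(R)$.
* Suppose that $R'$-linear maps $f(p)\colon V_{R'}\to W_{R'}$ are given for all $R$-algebras $R'$ and all $p\in P(R')$. If they are compatible with base change and independent of $p$, then they come from a unique $R$-linear map $V_R\to W_R$.

Let $\mathcal E$ be the category of triples $(V,V',\theta)$ of the following kind. The entries $(V,\rho)$ and $(V',\rho')$ are representations of $G_A$ and $G_B$. The entry $\theta$ is a family of $R$-linear isomorphisms $\theta(p)\colon V_R\to V'_R$, for $p\in P(R)$, natural in $R$ and satisfying
$$\theta(hpg)=\rho'(h)\,\theta(p)\,\rho(g)\qquad\bigl(g\in G_A(R),\ h\in G_B(R)\bigr). \tag{2}$$
Morphisms are pairs of equivariant maps commuting with all the $\theta(p)$.

The category $\mathcal E$ has a componentwise tensor product, and its projections to $\mathrm{Rep}_{\mathcal U}(G_A)$ and $\mathrm{Rep}_{\mathcal U}(G_B)$ are tensor functors. The triple $(A,B,p\mapsto p)$ is an algebra in $\mathcal E$. So it suffices to show that both projections are equivalences, and that $V$ is compatible if and only if $V'$ is. By symmetry, we need only treat the first projection.

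*Full faithfulness.* Take triples $(V,V',\theta_V)$ and $(W,W',\theta_W)$, and an equivariant map $f\colon V\to W$. Any two points of $P(R)$ differ by an element of $G_A(R)$. So by (2), the map $\theta_W(p)f\theta_V(p)^{-1}$ is independent of $p$. It therefore comes from a unique map $f'\colon V'\to W'$. Replacing $p$ by $hp$ shows that $f'$ is $G_B$-equivariant.

*Essential surjectivity.* Let $(V,\rho)$ be a representation of $G_A$, and let $p_1,p_2\in P(O\otimes O)$ be the two universal points. The automorphism $\rho(p_2^{-1}p_1)$ of $V_{O\otimes O}$ is a descent datum on $V_O$, since $(p_3^{-1}p_2)(p_2^{-1}p_1)=p_3^{-1}p_1$ over $O^{\otimes 3}$. By (F3), there are an ind-object $V'$ and an isomorphism $\theta\colon V_O\to V'_O$ whose base changes satisfy $\theta(p_1)=\theta(p_2)\rho(p_2^{-1}p_1)$. Equivalently, $\theta(pg)=\theta(p)\rho(g)$ for all $p$ and $g$.

The map $V\to V'_O$ lands in $W_O$ for some subobject $W\subset V'$ lying in $\mathcal U$. Then $(V'/W)_O=0$, so $V'=W$ lies in $\mathcal U$.

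For $h\in G_B(R)$, the map $\theta(hp)\theta(p)^{-1}$ is independent of $p$, so it comes from an endomorphism $\rho'(h)$ of $V'_R$. By uniqueness, $\rho'$ is natural in $R$. The identity $\rho'(h)\theta(p)=\theta(hp)$ shows that $\rho'$ is an action and that (2) holds.

*Compatibility.* Let $(V,V',\theta)\in\mathcal E$, $\gamma\in\pi(R)$ and $p\in P(R)$. View $p$ as an $R$-algebra map $O_R\to R$. Since $\gamma_O$ is an algebra automorphism of $O_R$, the composite $p^\gamma=p\circ\gamma_O^{-1}$ is another point of $P(R)$.

The value of $\theta$ at the universal point gives a morphism $\tilde\theta\colon V\to O\otimes V'$ in $\operatorname{Ind}\mathcal U$, and $\theta(p)=(p\otimes\mathrm{id})\tilde\theta_R$. Since $\gamma$ is natural and respects tensor products, we have $\tilde\theta_R\,\gamma_V=(\gamma_O\otimes\gamma_{V'})\,\tilde\theta_R$. Composing with $p^\gamma\otimes\mathrm{id}$ gives
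$$\theta(p^\gamma)\,\gamma_V=\gamma_{V'}\,\theta(p). \tag{3}$$
For the triple $(A,B,p\mapsto p)$, equation (3) says that $p^\gamma=\gamma_B\,p\,\gamma_A^{-1}$ as isomorphisms $A_R\to B_R$. Substituting this into (3) and using (2), we obtain
$$\theta(p)\circ\bigl(\rho(\gamma_A)^{-1}\gamma_V\bigr)=\bigl(\rho'(\gamma_B)^{-1}\gamma_{V'}\bigr)\circ\theta(p).$$
So $\rho(\gamma_A)=\gamma_V$ if and only if $\rho'(\gamma_B)=\gamma_{V'}$. By the first rule, assuming that $p$ exists was no loss of generality. ∎

## 5. Enlarging the ambient category

The next proposition can also be deduced from [D90, Théorème 8.17]. We prove it directly.

**Proposition 5.** *Let $\mathcal U=\mathcal T\boxtimes\mathcal S$ be as in §2.4, let $\mathcal C$ be $\mathcal T$ or $\mathcal S$, and let $A$ be an algebra in $\mathcal C$. The inclusion $\mathcal C\subset\mathcal U$ induces a tensor equivalence*
$$\mathrm{Rep}_{\mathcal C}(G_A,\varepsilon)\simeq\mathrm{Rep}_{\mathcal U}(G_A,\varepsilon).$$

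*Proof.* The inclusion $\operatorname{Ind}\mathcal C\subset\operatorname{Ind}\mathcal U$ is fully faithful and preserves tensor products and colimits. So the ring $O(A,A)$, and its coactions on objects of $\mathcal C$, are the same in both categories.

Restricting tensor automorphisms from $\mathcal U$ to $\mathcal C$ corresponds to the natural map of coends $i\colon O(\pi_{\mathcal C})\to O(\pi_{\mathcal U})$. It satisfies
$$c^{\mathcal U}_M=(i\otimes\mathrm{id})\,c^{\mathcal C}_M\quad(M\in\mathcal C),\qquad \varepsilon_{\mathcal U}^*=i\,\varepsilon^*_{\mathcal C}.$$
Thus a representation $V$ in $\mathcal U$, with coaction $a$, is compatible if and only if
$$c_V^{\mathcal U}=(i\,\varepsilon_{\mathcal C}^*\otimes\mathrm{id})\,a. \tag{4}$$

The transformation $c^{\mathcal C}$ extends to $\mathcal U$: on $M\boxtimes Y$, tensor it with the identity of the other factor. By (F4), this extension gives a left inverse of $i$. So for $V\in\mathcal C$ we may cancel $i$ in (4), and compatibility in $\mathcal U$ is the same as compatibility in $\mathcal C$. It remains to show that every $V\in\mathcal U$ satisfying (4) lies in $\mathcal C$.

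By (F4), a natural transformation $\eta_M\colon M\to N\otimes M$ on $\mathcal U$ is given by a morphism $u\colon O(\pi_{\mathcal U})\to N$. If $\eta$ vanishes on $\mathcal C$, then $ui=0$. So (4) implies:

$$\text{if }\eta_M=0\text{ for all }M\in\mathcal C,\text{ then }\eta_V=0. \tag{5}$$

We construct a transformation $\eta$ to which (5) applies. Let $J$ be an injective hull of $V$ in $\operatorname{Ind}\mathcal U$, and let $J_0\subset J$ be the sum of the subobjects lying in $\mathcal C$. For simple $M$ we have $\mathrm{Hom}(M,J)=\mathrm{Hom}(M,V)$. By induction on length, $\mathrm{Hom}(M,J)$ is finite-dimensional for all $M\in\mathcal U$. Let $\omega(M)$ be its dual vector space.

The contravariant functor $M\mapsto\omega(M^*)$ is exact, so it is represented by an ind-object $K$. Thus $\omega(M)\cong\mathrm{Hom}(\mathbf 1,K\otimes M)$, naturally in $M$. Since $\mathbf 1$ is simple with endomorphism ring $k$, evaluation is a natural monomorphism $\omega(M)\otimes\mathbf 1\hookrightarrow K\otimes M$. Define $\eta_M$ as the composite
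$$M\longrightarrow J\otimes\omega(M)\longrightarrow (J/J_0)\otimes\omega(M)\hookrightarrow (J/J_0)\otimes K\otimes M .$$
The first arrow is the tautological one, whose components are the members of a basis of $\mathrm{Hom}(M,J)$. All three arrows are natural in $M$.

By construction, $\eta_M=0$ if and only if every morphism $M\to J$ lands in $J_0$. This holds for $M\in\mathcal C$, because $\mathcal C$ is closed under quotients. By (5) it holds for $V$, so $V\subset J_0$. Having finite length, $V$ is contained in a finite sum of subobjects lying in $\mathcal C$. Hence $V\in\mathcal C$. ∎

## 6. Proof of the Theorem

Choose the model $(\mathcal S,B)$ by Proposition 3, and put $\mathcal U=\mathcal T\boxtimes\mathcal S$. Propositions 5, 4 and 5 give, in turn, tensor equivalences
$$\mathrm{Rep}_{\mathcal T}(G_A,\varepsilon)\simeq\mathrm{Rep}_{\mathcal U}(G_A,\varepsilon)\simeq\mathrm{Rep}_{\mathcal U}(G_B,\varepsilon)\simeq\mathrm{Rep}_{\mathcal S}(G_B,\varepsilon).$$
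Their composite $\Theta$ takes the algebra $A$ to an algebra isomorphic to $B$. By (F1), $\Theta\circ F_A\cong F_B$ as tensor functors. The last category, with the functor $F_B$, is alternative (a) or (b) of the Theorem, according to the model. ∎

**Remark.** The proof gives alternative (a) when $R_{d+1}=0$ and alternative (b) otherwise. The ring $R_{d+1}$ is the ring of functions on $(d+1)$-tuples of distinct points of $\operatorname{Spec}A$, that is, the image in $\mathcal T$ of the object $\Delta$ of [CO14]. So this is the same criterion as in [CO14, §5.3].

## References

Section numbers for [CO14] refer to the arXiv version.

[BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023); arXiv:2003.10499.

[CO11] J. Comes, V. Ostrik, *On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$*, Adv. Math. 226 (2011); arXiv:0910.5695.

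[CO14] J. Comes, V. Ostrik, *On Deligne's category $\underline{\mathrm{Rep}}^{ab}(S_d)$*, Algebra Number Theory 8 (2014), 473–496; arXiv:1304.3491.

[C21] K. Coulembier, *Monoidal abelian envelopes*, Compos. Math. 157 (2021); arXiv:2003.10105.

[CEOP] K. Coulembier, P. Etingof, V. Ostrik, B. Pauwels, *Monoidal abelian envelopes with a quotient property*, J. Reine Angew. Math. 794 (2023); arXiv:2103.00094.

[D89] P. Deligne, *Le groupe fondamental de la droite projective moins trois points*, in: Galois Groups over $\mathbb Q$, MSRI Publ. 16, Springer, 1989, 79–297.

[D90] P. Deligne, *Catégories tannakiennes*, in: The Grothendieck Festschrift II, Progr. Math. 87, Birkhäuser, 1990, 111–195.

[D07] P. Deligne, *La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel*, in: Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007, 209–273.

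[DM] P. Deligne, J. S. Milne, *Tannakian categories*, in: Lecture Notes in Math. 900, Springer, 1982, 101–228.

[FLP] J. Flake, R. Laugwitz, S. Posur, *Monoidal adjunctions and abelian envelopes*, arXiv:2601.16092.

[G] J. Giraud, *Cohomologie non abélienne*, Grundlehren Math. Wiss. 179, Springer, 1971.

[HS] N. Harman, A. Snowden, *Oligomorphic groups and tensor categories*, arXiv:2204.04526.
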